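# The Gaudin determinant divides the norm: a short proof of the norm formula for $\mathfrak{gl}(m|n)$ Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov proved that the squared norm of an on-shell Bethe vector in a $\mathfrak{gl}(m|n)$-invariant model is an explicit multiple of the Jacobian of the Bethe equations. We give a short proof that needs no formula for off-shell scalar products. The norm and the Jacobian are polynomials of the same degree in the derivatives of the vacuum eigenvalues. First-order perturbation theory shows that the norm vanishes wherever the Jacobian does. The two are therefore proportional, and the factor comes from a single term of the Bethe vector.

## 1. Introduction

**Known results.** Gaudin [4] conjectured that the squared norm of a Bethe eigenvector is proportional to the Jacobian of the Bethe equations. Korepin [5] proved this for $\mathfrak{gl}(2)$, and Reshetikhin [6] for $\mathfrak{gl}(3)$. Tarasov and Varchenko [7] treated $\mathfrak{gl}(N)$ through asymptotic solutions of the quantized Knizhnik–Zamolodchikov equation. For $\mathfrak{gl}(2|1)$ the result follows from a determinant formula for scalar products [8].

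The general $\mathfrak{gl}(m|n)$ case is Theorem 4.1 of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [1]. To my knowledge, theirs is the only proof in this generality. It has four stages:

1. A coproduct formula for Bethe vectors expresses the off-shell scalar product as a sum over partitions [2].
2. Two recursions for the highest coefficient of this sum give its residues, by a double induction.
3. The residues give a recursion for the norm, with modified vacuum eigenvalues.
4. The norm and the Jacobian are shown to satisfy Korepin's five criteria, which have a unique solution.

The later proofs for $U_q(\widehat{\mathfrak{gl}}_n)$ [9] and $\mathfrak{o}_{2n+1}$ [10] follow the same plan. Van Diejen's recent proof by Poisson summation [11] is different, but it concerns the $q$-boson and Lieb–Liniger models, which involve no nesting.

**What is new.** We give a new proof of the full theorem of [1] that uses none of these four stages. Fix the $r$ Bethe roots and the values of the vacuum eigenvalues at them. Regard the derivatives $y$ of the vacuum eigenvalues at the roots as variables. We show:

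- The norm is a polynomial in $y$ of degree at most $r$ (Section 3).
- Its part of degree $r$ comes from the main term of the Bethe vector alone, and is an explicit product (Section 4).
- It vanishes on the entire hypersurface $\det G=0$, where $G$ is the Gaudin matrix (Section 5).

Since $\det G$ is square-free of degree $r$, the theorem follows.

About Bethe vectors we use only their general form and the fact that they are eigenvectors on shell. Both facts belong to the nested Bethe ansatz itself, both are also assumed in [1], and neither concerns scalar products.

**Credit.** Treating the vacuum eigenvalues and their derivatives as free variables is Korepin's idea [5]. His vanishing criterion is the special case of Proposition 6 in which the kernel vector of $G$ is $(1,\dots,1)$. Behind Proposition 6 lies the classical fact that an eigenvector which starts a nontrivial Jordan chain is orthogonal to the left eigenvectors with the same eigenvalue. Inserting the transfer matrix between an on-shell and an off-shell vector is also the starting point of [12], where it serves a different purpose.

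## 2. Setting and statement

### Models

Let $m,n\ge0$, $N=m+n-1\geq 1$ and $c\ne0$. Put $[i]=0$ for $i\le m$ and $[i]=1$ for $i>m$. Define
$$g(u,v)=\frac{c}{u-v},\qquad f=1+g,\qquad h=f/g,$$
$$c_i=(-1)^{[i]}c,\qquad g_i=(-1)^{[i]}g,\qquad f_i=1+g_i .$$
Let $\gamma_\mu=f_\mu$ for $\mu\ne m$, and $\gamma_m=g$. A set in place of an argument means the product over that set.

A *model* is a family of operators $T_{ij}(u)$, $1\le i,j\le N+1$, of parity $[i]+[j]$, holomorphic in $u$ on an open set and satisfying the $RTT$ relation. In terms of the graded commutator, this relation has two equivalent forms:
$$[T_{ij}(u),T_{kl}(v)\}=(-1)^{[i][k]+[i][l]+[k][l]}\,g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr),\tag{1a}$$
$$[T_{ij}(u),T_{kl}(v)\}=(-1)^{[i][j]+[i][l]+[j][l]}\,g(u,v)\bigl(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\bigr).\tag{1b}$$
A model also has a vacuum and a dual vacuum, with $\langle0|0\rangle=1$ and
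$$T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad \langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|\qquad(i\ge j).$$
Write $\lambda=(\lambda_1,\dots,\lambda_{N+1})$ and $\alpha_\mu=\lambda_\mu/\lambda_{\mu+1}$. The transfer matrix is $\mathcal T(z)=\sum_i(-1)^{[i]}T_{ii}(z)$.

A *word* $W$ is a product of letters $T_{ij}(u)$. We write $\langle W\rangle=\langle0|W|0\rangle$. The word $W^*$ is obtained by reversing $W$ and replacing each $T_{ij}$ by $T_{ji}$.

### Bethe equations

Let $t=(t_1,\dots,t_r)$ be parameters with colours $1\le\mu_1\le\dots\le\mu_r\le N$. Let $\bar t^\mu$ be the set of parameters of colour $\mu$, and $r_\mu$ its size, with $\bar t^0=\bar t^{N+1}=\emptyset$. Write $\bar t^\mu_a=\bar t^\mu\setminus\{t_a\}$. Put
$$\Gamma=\prod_{\substack{a\ne b\\ \mu_a=\mu_b}}\gamma_{\mu_a}(t_a,t_b),\qquad F=\prod_{\mu=1}^{N-1}f_{\mu+1}(\bar t^{\mu+1},\bar t^\mu),\qquad \Lambda=\prod_a\lambda_{\mu_a+1}(t_a).$$
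We always assume that every factor of $\Gamma$, $F$ and $\Lambda$ is finite and nonzero. This is the condition under which the expressions in the theorem are defined.

With $\mu=\mu_a$, set
$$\beta_a(t)=(-1)^{\delta_{\mu m}(r_m-1)}\,\frac{\gamma_\mu(t_a,\bar t^\mu_a)\,f_{\mu+1}(\bar t^{\mu+1},t_a)}{\gamma_\mu(\bar t^\mu_a,t_a)\,f_\mu(t_a,\bar t^{\mu-1})},\qquad \Phi_a(t)=\frac{\alpha_\mu(t_a)}{\beta_a(t)}.$$
The point $t$ is *on shell* if $\Phi_a(t)=1$ for all $a$. All factors cancel in $\prod_a\beta_a$, so on shell
$$\prod_a\alpha_{\mu_a}(t_a)=1.\tag{2}$$
The Gaudin matrix is $G_{ab}=-c_{\mu_a+1}\,\partial\log\Phi_a/\partial t_b$. It has the form
$$G=\operatorname{diag}(X_1,\dots,X_r)+G^0(t),\qquad X_a=-c_{\mu_a+1}(\log\alpha_{\mu_a})'(t_a),\tag{3}$$
where $G^0$ does not depend on the model.

### Bethe vectors

We use the vectors $\mathbb B(t)$ and dual vectors $\mathbb C(t)$ of the nested Bethe ansatz [13, 14, 3], normalized as in [1, 2]. Put
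$$\sigma=(-1)^{r_m(r_m-1)/2},\qquad H=\prod_{\substack{a<b\\ \mu_a=\mu_b=m}}h(t_b,t_a).$$
The vectors are symmetric in the parameters of each colour. We may therefore number the parameters of colour $m$ so that $\operatorname{Re}(t_a/c)$ is nondecreasing, which ensures $H\neq0$. We need two standard facts.

**(B1) Form** [2, §3 and §4.1]. We have
$$\mathbb B(t)=\frac1{\Lambda FH}\sum_W b_W\,W|0\rangle,\qquad \mathbb C(t)=\frac{\sigma}{\Lambda FH}\sum_W b_W\,\langle0|W^* .$$
The sum is over finitely many words whose arguments are among the $t_a$, each used at most once. The $b_W$ are model-independent polynomials in the values $\lambda_i(t_a)$. Their coefficients are rational in $t$ and regular under our assumptions. The *main word*
$$M=T_{\mu_1,\mu_1+1}(t_1)\cdots T_{\mu_r,\mu_r+1}(t_r)$$
has $b_M=1$, and every other word has fewer than $r$ letters.

**(B2) Eigenvectors** [3, §4]. If $t$ is on shell, then $\mathcal T(z)\mathbb B(t)=\tau(z|t)\mathbb B(t)$ and, by graded transposition, $\mathbb C(t)\mathcal T(z)=\tau(z|t)\mathbb C(t)$. Here
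$$\tau(z|t)=\sum_i(-1)^{[i]}\lambda_i(z)\,\phi_i(z|t),\qquad \phi_i(z|t)=f_i(z,\bar t^{i-1})f_i(\bar t^i,z).$$

For definiteness, we recall a recursive construction from which (B1) can be read off. It is [2, Proposition 4.1], applied to the indices $\ge\mu$, where $\mu=\mu_1$. Set $\mathbb B(\emptyset)=|0\rangle$, $w_\mu=t_1$, and
$$\mathbb B(t)=\sum_{j=\mu+1}^{N+1}\sum_w
\frac{T_{\mu j}(t_1)\,\mathbb B(t\setminus\{w_\mu,\dots,w_{j-1}\})}{\lambda_{\mu+1}(t_1)\,h(\bar t^\mu_1,t_1)^{\delta_{\mu m}}}\cdot
\frac{\prod_{\nu=\mu+1}^{j-1}\alpha_\nu(w_\nu)\,g_\nu(w_\nu,w_{\nu-1})\,\gamma_\nu(\bar t^\nu\setminus\{w_\nu\},w_\nu)}{\prod_{\nu=\mu}^{j-1}f_{\nu+1}(\bar t^{\nu+1},w_\nu)} .$$
The inner sum is over $w_\nu\in\bar t^\nu$ for $\mu<\nu<j$. Taking $j=\mu+1$ at every step gives $M$, and any other choice gives a shorter word. The dual vector is the graded transpose, and $\sigma$ arises from reversing the $r_m$ odd letters of each word. We make no further use of this recursion.

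> **Theorem** ([1, Theorem 4.1]). In every model, for every on-shell $t$,
> $$\mathbb C(t)\mathbb B(t)=\frac{\Gamma}{F}\,\det G .$$

## 3. Dependence on the model

**Lemma 1.** Let $W=T_{i_1j_1}(u_1)\cdots T_{i_pj_p}(u_p)$. Then $\langle W\rangle$ is obtained from the products $\lambda_{k_1}(u_1)\cdots\lambda_{k_p}(u_p)$ by a model-independent recipe. The recipe consists of constant linear combinations, permutations of the variables, and divided differences
$$\varphi\mapsto\frac{\varphi-\varphi|_{u_a\leftrightarrow u_b}}{u_a-u_b}.$$

*Proof.* Relation (1a) writes a product of two adjacent letters as a combination of a product and a divided difference of a product. In both new products the two row indices have changed places. Relation (1b) does the same for the column indices. Both relations preserve the multiset of row indices and the multiset of column indices.

Let $k$ be the largest index in $W$. If $k$ occurs as a row index, move it to the last letter by (1a). There $T_{kj}(u)|0\rangle=\delta_{kj}\lambda_k(u)|0\rangle$, and we finish by induction on $p$. Otherwise move $k$ to the first letter by (1b). There $\langle0|T_{ik}(u)=0$, because $i<k$. ∎

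Fix one recipe for each pattern of indices. It defines $\langle W\rangle$ for *any* holomorphic $\lambda$ on any open set, connected or not, whether or not $\lambda$ comes from a model. Two properties are immediate.

**(L)** For distinct arguments, $\langle W\rangle$ is linear in each vector $\lambda(u_a)$. The coefficients are rational functions with poles only at $u_a=u_b$.

**(R)** $\langle W\rangle$ is holomorphic in the arguments, also where they coincide, and jointly in any parameters on which $\lambda$ depends holomorphically. This holds because divided differences preserve holomorphy.

In particular, $\mathbb C(t)\mathbb B(t)=\lim_{s\to t}\mathbb C(s)\mathbb B(t)$, as in [1].

**Lemma 2.** Fix distinct points $t_1,\dots,t_r$, and put
$$x_a=\lambda(t_a),\qquad y_a=\lambda'(t_a).$$
Let $W$ be a word whose arguments are among the $t_a$, each used at most twice. Then $\langle W\rangle$ is a polynomial in $(x,y)$, the same for all holomorphic $\lambda$. It has degree at most one in each vector $y_a$, and it does not involve $y_a$ unless $t_a$ is used twice.

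*Proof.* Replace the second occurrence of each repeated $t_a$ by $t_a+\varepsilon$, and write $\lambda(t_a+\varepsilon)=x_a+\varepsilon\eta_a$. By (L), the new expectation value is a polynomial $P_\varepsilon(x,\eta)$ of the stated kind, with coefficients rational in $\varepsilon$.

Given any constant $(x,\eta)$, apply (R) to the function $\lambda$ that equals $x_a+(u-t_a)\eta_a$ near each $t_a$. This shows that $P_\varepsilon(x,\eta)$ is regular at $\varepsilon=0$. Since $(x,\eta)$ is arbitrary, every coefficient of $P_\varepsilon$ is regular there.

For a general $\lambda$ we have $\eta_a\to y_a$ as $\varepsilon\to0$. Hence $\langle W\rangle=P_0(x,y)$. ∎

The next lemma is standard. It shows that $x$ and $y$ are free variables.

**Lemma 3.** Any monic polynomials $\lambda_1,\dots,\lambda_{N+1}$ of a common degree $d$ are the vacuum eigenvalues of a model. In such *polynomial models*, with $d$ large, the values and first derivatives of $\lambda$ at finitely many points can be prescribed arbitrarily.

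*Proof.* Let $e_{ij}$ be the generators of $\mathfrak{gl}(m|n)$, acting on a Verma module of arbitrary highest weight $(\ell_i)$. The operators $T_{ij}(u)=u\delta_{ij}+c_ie_{ji}$ satisfy (1), which reduces to the defining relations of the $e_{ij}$. Take $|0\rangle$ to be the highest vector and $\langle0|$ its coefficient in the weight decomposition. Then $\lambda_i(u)=u+c_i\ell_i$.

The graded tensor product of $d$ such modules, with the product of their matrices $T(u)$, is again a model, and the vacuum eigenvalues multiply. The last assertion is Hermite interpolation. ∎

Finally, when the roots move, we can adjust $\lambda$ to keep them on shell.

**Lemma 4.** Let $t$ be on shell for $\lambda$. For $s$ near $t$ there are polynomials $q^s_i$ of degree $<r$, holomorphic in $s$, such that $s$ is on shell for $\lambda^s=\lambda+q^s$. Their coefficients are $O(\max_a|\Phi_a(s)-1|)$, where $\Phi_a$ is computed with $\lambda$. In particular, $\lambda^t=\lambda$.

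*Proof.* Put $q^s_{N+1}=0$. The Bethe equations of colour $\mu$ for $\lambda^s$ read
$$q^s_\mu(s_a)=\beta_a(s)\Bigl(q^s_{\mu+1}(s_a)+\bigl(1-\Phi_a(s)\bigr)\lambda_{\mu+1}(s_a)\Bigr)\qquad(\mu_a=\mu).$$
Solve them by Lagrange interpolation for $\mu=N,\dots,1$ in turn. The nodes of each colour are distinct at $s=t$, which gives both the holomorphy and the estimate. ∎

## 4. The leading term

**Proposition 5.** For distinct $t_1,\dots,t_r$, the part of $\langle M^*M\rangle$ of degree $r$ in $y$ is $K_1\cdots K_r$, where, with $\mu=\mu_a$,
$$K_a=c_{\mu+1}\bigl(\lambda_\mu\lambda_{\mu+1}'-\lambda_\mu'\lambda_{\mu+1}\bigr)(t_a)\;f_{\mu+1}(\bar t^{\mu+1},t_a)\prod_{\substack{b>a\\ \mu_b=\mu}}f_\mu(t_b,t_a)f_{\mu+1}(t_a,t_b).$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $\mu=\mu_1$ and
$$A=T_{\mu\mu},\quad B=T_{\mu,\mu+1},\quad C=T_{\mu+1,\mu},\quad D=T_{\mu+1,\mu+1}.$$
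Then $M=B(t_1)V$, where $V$ is the main word of $(t_2,\dots,t_r)$. We use three special cases of (1a):
$$[C(u),B(v)\}=g_{\mu+1}(u,v)\bigl(A(v)D(u)-A(u)D(v)\bigr),\tag{4}$$
$$\begin{aligned}
T_{ii}(u)T_{i,i+1}(v)&=f_i(v,u)\,T_{i,i+1}(v)T_{ii}(u)-g_i(v,u)\,T_{i,i+1}(u)T_{ii}(v),\\
T_{ii}(u)T_{i-1,i}(v)&=f_i(u,v)\,T_{i-1,i}(v)T_{ii}(u)-g_i(u,v)\,T_{i-1,i}(u)T_{ii}(v).
\end{aligned}\tag{5}$$
Also, if all indices of a word $U$ exceed $j$, then
$$T_{ij}(u)\,U|0\rangle=\delta_{ij}\lambda_j(u)\,U|0\rangle\qquad(i\ge j).\tag{6}$$
This follows by induction on the length of $U$, since both terms on the right of (1b) end in a letter $T_{kj}$ with $k>j$.

Take $z$ distinct from all $t_a$. Call a word *negligible* if its arguments are distinct members of $\{z,t_1,\dots,t_r\}$ and it omits at least one of $t_2,\dots,t_r$. We write $\equiv$ for equality modulo negligible words applied to $|0\rangle$, with coefficients that are model-independent polynomials in $\lambda(z)$ and $x$.

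*Diagonal operators.* Move $A$ or $D$ to the right through $V$ by (5), until (6) turns it into a scalar. In one term the operator keeps its argument at every step. In all other terms it ends with an argument taken from $V$, and that argument is then missing from the word. So for $\{u,v\}=\{z,t_1\}$,
$$A(u)D(v)V|0\rangle\equiv\theta_A(u)\theta_D(v)\,V|0\rangle,$$
where
$$\theta_A(u)=\lambda_\mu(u)f_\mu(\bar t^\mu_1,u),\qquad \theta_D(v)=\lambda_{\mu+1}(v)f_{\mu+1}(v,\bar t^\mu_1)f_{\mu+1}(\bar t^{\mu+1},v).$$

*The annihilation operator.* Move $C(z)$ through the letters $B$ of $V$ by (4). The term in which it passes all of them vanishes by (6). Every other term contains an $A$ and a $D$, which we turn into scalars as above. Only $r-2$ letters then remain, so one of $t_2,\dots,t_r$ is missing. Thus $B(t_1)C(z)V|0\rangle\equiv0$.

These two observations and (4) give
$$C(z)B(t_1)V|0\rangle\equiv\Theta(z)\,V|0\rangle,\qquad \Theta(z)=g_{\mu+1}(z,t_1)\bigl(\theta_A(t_1)\theta_D(z)-\theta_A(z)\theta_D(t_1)\bigr).$$
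Apply $\langle0|V^*$, and use Lemma 2 for the points $z,t_1,\dots,t_r$. If $U$ is negligible, then $V^*U$ has at most $r-2$ repeated arguments. Therefore
$$\langle V^*C(z)B(t_1)V\rangle-\Theta(z)\langle V^*V\rangle\quad\text{has degree at most }r-2\text{ in }(y_2,\dots,y_r).\tag{7}$$
This holds as a statement about polynomials, because Lemma 3 realizes all values of the variables in models. For $r=1$ it means that the difference is zero.

Evaluate (7) on the function $\lambda$ that equals $x_a+(u-t_a)y_a$ near each $t_a$, and let $z\to t_1$. The degree bound survives the limit. By (R), the first term tends to $\langle M^*M\rangle$. Moreover,
$$\Theta(z)\to c_{\mu+1}(\theta_A\theta_D'-\theta_A'\theta_D)(t_1)=K_1+(\text{a term free of }y).$$
The limit of (7) has degree at most one in $y_1$, by Lemma 2. Hence $\langle M^*M\rangle-K_1\langle V^*V\rangle$ has total degree less than $r$ in $y$, which completes the induction. ∎

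Call $t$ *generic* if $t_a-t_b\notin\{0,c,-c\}$ for all $a\ne b$. Fix a generic $t$, and fix values $x$ that satisfy the Bethe equations. By (B1) and Lemma 2, the norm
$$S(y):=\mathbb C(t)\mathbb B(t)=\frac{\sigma}{(\Lambda FH)^2}\sum_{W,W'}b_Wb_{W'}\langle W^*W'\rangle$$
is a polynomial in $y$ of degree at most $r$. Only the term $W=W'=M$ uses every $t_a$ twice, so only this term contributes in degree $r$.

We multiply out the three kinds of factors in $K_1\cdots K_r$.

- The factor containing derivatives in $K_a$, including $c_{\mu_a+1}$, equals $\lambda_{\mu_a+1}(t_a)^2\alpha_{\mu_a}(t_a)X_a$. By (2), these factors give $\Lambda^2X_1\cdots X_r$.
- The factors $f_{\mu+1}(\bar t^{\mu+1},t_a)$ give $F$.
- A pair $a<b$ of colour $\mu\ne m$ gives $\gamma_\mu(t_b,t_a)\gamma_\mu(t_a,t_b)$. A pair of colour $m$ gives $f(t_b,t_a)^2=-h(t_b,t_a)^2\,g(t_b,t_a)g(t_a,t_b)$. Together the pairs give $\sigma H^2\Gamma$.

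It follows that
$$S(y)=\frac{\Gamma}{F}\,X_1\cdots X_r+(\text{terms of degree}<r).\tag{8}$$

## 5. A singular Gaudin matrix forces zero norm

We keep $t$ and $x$ fixed as above. By (3), $G$ is a function of $y$.

**Proposition 6.** If $\det G(y)=0$, then $S(y)=0$.

*Proof.* Choose $\xi\ne0$ with $G\xi=0$, and put $s=t+\varepsilon\xi$. We will choose a model in which the eigenvalue $\tau$ changes to first order in $\varepsilon$, while the Bethe equations still hold to first order.

Pick $a$ with $\xi_a\neq0$, and let $\mu=\mu_a$. Since $t$ is generic, $\phi_\mu(z|t)$ has a simple pole at $z=t_a$ with nonzero residue. Hence
$$\psi(z)=\frac{d}{d\varepsilon}\phi_\mu(z|s)\Big|_{\varepsilon=0}$$
has a double pole there and is not identically zero. Fix $z\notin\{t_1,\dots,t_r\}$ with $\psi(z)\ne0$.

By Lemma 3, there is a polynomial model $\lambda$ of degree $d\ge r$ with the given $(x,y)$ and with $\lambda_i(z)=\delta_{i\mu}$. In this model
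$$\tau(z|s)-\tau(z|t)=(-1)^{[\mu]}\varepsilon\,\psi(z)+O(\varepsilon^2).$$
The equation $G\xi=0$ says that $\Phi_b(s)=1+O(\varepsilon^2)$ for all $b$. By Lemma 4, $s$ is on shell for $\lambda^s=\lambda+O(\varepsilon^2)$. The components of $\lambda^s$ are again monic of degree $d$, so $\lambda^s$ also comes from a model.

Now consider
$$E=\mathbb C(t)\bigl(\mathcal T(z)-\tau(z|s)\bigr)\mathbb B(s).$$
By (B1) and (R), $E$ is holomorphic in $\varepsilon$ and in the coefficients of the vacuum eigenvalues. In the model $\lambda^s$ it vanishes, by (B2) for $\mathbb B(s)$. So in the model $\lambda$ we have $E=O(\varepsilon^2)$.

But in the model $\lambda$ we can apply (B2) to $\mathbb C(t)$, which gives
$$E=\bigl(\tau(z|t)-\tau(z|s)\bigr)\,\mathbb C(t)\mathbb B(s)=-(-1)^{[\mu]}\varepsilon\,\psi(z)\,S(y)+O(\varepsilon^2).$$
Hence $S(y)=0$. ∎

## 6. Proof of the theorem

Suppose first that $t$ is generic, and fix $x$ as above. Each $X_a$ is a nonzero linear form in $y_a$. By (3), $\det G$ is a polynomial in $y$ of degree $r$, with leading part $X_1\cdots X_r$. It has degree at most one in each coordinate of $y$, so it has no repeated irreducible factor.

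By Proposition 6 and Hilbert's Nullstellensatz, $\det G$ divides $S$. Since $\deg S\le r$, the quotient is a constant, and (8) shows that this constant is $\Gamma/F$. This proves the formula for generic $t$. By Lemma 2, it then holds for every holomorphic $\lambda$ for which this $t$ is on shell, whether or not $\lambda$ comes from a model.

Now let $t$ be any on-shell point of any model, and take $\lambda^s$ from Lemma 4. For generic $s$ near $t$, the formula holds for the pair $(s,\lambda^s)$. By (B1) and (R), both sides are holomorphic in $s$ near $t$. Letting $s\to t$ gives the formula for $(t,\lambda)$. ∎
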